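# Aggregated hold-out beats the Lasso oracle in sparse regression with hidden factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggregated hold-out (Agghoo) averages Lasso estimators tuned on different splits of the data. Existing theory shows that it is not much worse than the best Lasso, and simulations suggest that it can be better when covariates are correlated. We prove that it can be better by a power of the sample size $n$. The setting is linear regression, with the square loss or the Huber loss, where the response depends on $s\ll\sqrt n$ covariates and on a few hidden factors which also drive the design. We compute, with its exact constant, the excess risk of the best estimator on the whole Lasso path. It is of order $(n\log n)^{-1/2}$, and it bounds from below the risk of every tuning rule, cross-validation included. Agghoo with $V$ splits and training fraction $\tau$ divides this risk by $V\sqrt\tau$, although its training sets overlap. If $V$ and the dimension grow fast enough and the loadings are regular, its excess risk falls to $(s+1)\,n^{-1+o(1)}$.

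## 1 Introduction

The prediction error of the Lasso [24] depends on a regularization parameter which must be chosen from the data. The usual benchmark for this choice is the *oracle*, the estimator of smallest risk on the regularization path. Cross-validation (CV) returns a point of the path, so at best it matches the oracle; guarantees for it are given in [7]. A procedure which averages several estimators is not limited in this way.

Aggregated hold-out is such a procedure [21]. It splits the sample $V$ times, tunes one estimator on each split, and averages the results. Maillard [19] studied it for sparse regression with the Huber loss. His Theorem 3.2 shows that Agghoo is asymptotically no worse than the oracle computed on one training set. His simulations show more: with many correlated predictive covariates, Agghoo outperforms CV, and sometimes the oracle itself. The oracle inequality cannot explain this, since it does not depend on $V$. Proposition 3.9 of [19] relates the gain to the distance between two hold-out estimators, but bounding this distance from below is left open. Such bounds were obtained in least-squares density estimation [20].

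The same question arises for bagging [4]: how much can averaging over subsamples improve an estimator which is already optimally tuned? Bühlmann and Yu [6] computed gains by constant factors for discontinuous rules. For ridge regression, subsample ensembles are equivalent to additional regularization [10]. The closest work on the Lasso is that of Koriyama et al. [15]. They characterize the risk of subsample ensembles for isotropic Gaussian designs of dimension proportional to $n$, and find numerically that ensembles can improve on the best Lasso by a constant factor. Faster rates through averaging are known for purely random forests [1], where the randomness which is averaged out is independent of the data. We know of no result showing that subsampling improves the rate of the optimally tuned Lasso.

We obtain such a result in a standard model for correlated covariates: sparse regression with hidden factors, also called dense confounding [14, 5, 11]. The methods of those papers estimate the factors or shrink the leading singular values of the design. The plain Lasso has been observed to predict reasonably well on data with a factor structure, while selecting variables erratically [9], and upper bounds on its error are given in [25]. Lower bounds of order $n^{-1/2}$ for all values of the parameter are known for specially constructed designs [8, 26]. Lecué and Shang [16] determine the risk of the Lasso up to constants when the covariance is diagonal.

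This article proves three results. Theorem 3.1 gives the exact first-order risk of the oracle, which is of order $(n\log n)^{-1/2}$. Theorem 3.2 shows that the risk of Agghoo is $1/(V\sqrt\tau)+o(1)$ times that of the oracle computed on the *full* sample. Theorem 3.3 follows the gain as $V$ grows, down to the rate $(s+1)n^{-1+o(1)}$. The design need not be Gaussian, and with the Huber loss the noise need not have any moment.

The mechanism is the following. To reproduce a hidden factor, the Lasso averages noisy proxies of it. It keeps only about $\sqrt n$ of them, those whose own noise happens to be most correlated with the regression noise. What remains of their noise makes up the whole first-order risk. Two overlapping subsamples give the proxies correlated scores, but the extremes of imperfectly correlated Gaussian variables occur at different places [23]. The two estimators therefore use almost disjoint sets of proxies, and their errors are almost orthogonal. One difficulty is that the hold-out tunes each estimator for its own risk, and not for that of the average. We show that *every* nearly optimal point of the path has the structure just described.

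## 2 Setting and Definitions

### 2.1 Sparse linear regression with hidden factors

The data $(X_i,Y_i)_{1\le i\le n}$ are independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$, where
$$X=BF+W,\qquad Y=\langle\beta,X\rangle+\langle\gamma,F\rangle+\varepsilon .$$
The factors $F\in\mathbb R^K$, the idiosyncratic terms $W\in\mathbb R^d$ and the noise $\varepsilon$ are not observed. The rows $b_1,\dots,b_d\in\mathbb R^K$ of $B$ are the *loadings*. The vector $\beta$ has support $S$, of cardinality $s\geq0$. The Euclidean norm is written $\|\cdot\|$.

**Definition 2.1.** For $c\in(0,\infty]$, let $\phi_c(u)=u^2/2$ if $|u|\le c$, and $\phi_c(u)=c|u|-c^2/2$ otherwise. We fix $c$ and write $\phi=\phi_c$ and $\psi=\phi'$.

A finite $c$ gives the Huber loss, and $c=\infty$ gives least squares. The risk of a predictor $f$ is $\mathcal L(f)=E[\phi(Y-f(X))-\phi(\varepsilon)]$. Subtracting $\phi(\varepsilon)$ keeps it meaningful for heavy-tailed noise. The *excess risk* of $\theta\in\mathbb R^d$ is
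$$\ell(\theta)=\mathcal L(\langle\theta,\cdot\rangle)-\inf_f\mathcal L(f),$$
the infimum being over all measurable functions of $X$.

### 2.2 Hyperparameter tuning

**Definition 2.2.** For $T\subset\{1,\dots,n\}$ and $\lambda>0$, the Lasso $\hat\theta^T_\lambda$ is a minimizer of
$$\frac1{|T|}\sum_{i\in T}\phi(Y_i-\langle\theta,X_i\rangle)+\lambda\|\theta\|_1$$
with at most $|T|$ non-zero coordinates. We write $\hat\theta_\lambda$ when $T$ is the full sample.

Such a minimizer always exists, by Carathéodory's theorem. The data are centered and no intercept is fitted. The *oracle risk* is $\inf_{\lambda>0}\ell(\hat\theta_\lambda)$.

### 2.3 Aggregated hold out

We use Agghoo with a fixed grid, as in the simulations of [19].

**Definition 2.3.** Let $\Lambda\subset(0,\infty)$ be finite and let $T_1,\dots,T_V\subset\{1,\dots,n\}$. Put
$$\hat\lambda_k\in\operatorname*{argmin}_{\lambda\in\Lambda}\sum_{i\notin T_k}\phi\big(Y_i-\langle\hat\theta_\lambda^{T_k},X_i\rangle\big),\qquad \hat\theta^{\rm ag}=\frac1V\sum_{k=1}^V\hat\theta^{T_k}_{\hat\lambda_k}.$$

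## 3 Theoretical results

### 3.1 Hypotheses

We let $n\to\infty$. The quantities $K$, $\gamma$, $c$ and the law of $\varepsilon$ are fixed, and the others may depend on $n$.

**(Fac)** $F$, $W$ and $\varepsilon$ are independent, and $\gamma\ne0$. The vector $F$ is centered with identity covariance. The coordinates of $W$ are independent and centered, with variance 1. The sub-Gaussian norms of $F$ and of the $W_j$ are bounded by a constant.

**(Noi)** The noise has a bounded density, $\psi(\varepsilon)$ is centered and sub-Gaussian, and $a:=P(|\varepsilon|\le c)>0$. We write $\sigma^2=E\psi(\varepsilon)^2$.

For the Huber loss $\psi$ is bounded, so the Cauchy noise used in [19] is allowed.

**(Dim)** $\log d/\log n\to\alpha\in(\frac12,\infty)$, and $s\le\sqrt n/\log^3n$.

The next hypothesis says that the covariates are redundant: many of them have nearly the same loading.

**(Red)** All loadings lie in a fixed compact set $\mathcal B$ which spans $\mathbb R^K$. For some positive sequence $\delta_n\to0$, every ball of radius $\delta_n$ centered in $\mathcal B$ contains at least $d^{1-o(1)}$ loadings, counted with multiplicity.

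The set $\mathcal B$ defines two norms on $\mathbb R^K$:
$$\|\gamma\|_{\mathcal B}=\min\Big\{\sum_k|c_k|:\ \gamma=\sum_kc_kz_k,\ z_k\in\mathcal B\Big\},\qquad h(v)=\max_{b\in\mathcal B}|\langle b,v\rangle| .$$

The last two hypotheses concern the choices of the user.

**(Spl)** The sets $T_k$ are deterministic and have the same size $n_t$, with $n_t/n\to\tau\in(0,1)$ and $V\le n^{O(1)}$. For some $\kappa\in[0,1)$, $\max_{k\ne l}|T_k\cap T_l|\le(\kappa+o(1))n_t$.

Splits drawn independently of the data are handled by conditioning. Monte-Carlo splits satisfy (Spl) with $\kappa=\tau$, by Hoeffding's inequality. For fixed $V\ge2$, $V$-fold splits satisfy it with $\tau=\frac{V-1}V$ and $\kappa=\frac{V-2}{V-1}$.

**(Grid)** $\Lambda$ is deterministic and $|\Lambda|\le n^{O(1)}$. For some constant $q>1$, it meets every interval $[x,qx]$ contained in $[n^{-1/2},n^{-1/2}\log n]$.

A geometric grid from $1/n$ to $1$ is an example. The grid may contain arbitrarily small and arbitrarily large values.

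### 3.2 Main theorems

We say that a statement holds *with overwhelming probability* (w.o.p.) if, for every $A>0$, it holds with probability at least $1-n^{-A}$ for large $n$. The terms $o(\cdot)$ and $O(\cdot)$ in it are deterministic and may depend on $A$. For a sample size $m$, let
$$R_m=\frac{\sigma\,\|\gamma\|_{\mathcal B}}{\sqrt{m\,\log(d^2/n)}} .$$

**Theorem 3.1.** *Under (Fac), (Noi), (Dim) and (Red), w.o.p.,*
$$\inf_{\lambda>0}\ell(\hat\theta_\lambda)=(1+o(1))\,R_n .$$

The infimum is taken for the realized sample. The lower bound therefore applies to every data-driven choice of $\lambda$, including CV with any number of folds.

**Theorem 3.2.** *Assume also (Spl) and (Grid). Then w.o.p.,*
$$\ell(\hat\theta^{\rm ag})=\Big(\frac1V+o(1)\Big)R_{n_t},\qquad\text{and so}\qquad\frac{\ell(\hat\theta^{\rm ag})}{\inf_{\lambda>0}\ell(\hat\theta_\lambda)}=\frac1{V\sqrt\tau}+o(1).$$

The theorems are proved in appendices B and C. The factor $1/V$ is what averaging $V$ independent unbiased estimators would give. Here it is obtained from a single sample, however large the overlap $\kappa<1$.

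For $V$-fold splits the limiting ratio is $1/\sqrt{V(V-1)}$, so two folds are enough to beat the oracle. For the default $V=10$, $\tau=0.8$ suggested in [19], it is about $0.11$. If $V\to\infty$, the risk of Agghoo is negligible compared with that of the cross-validated Lasso.

### 3.3 Effect of $V$

To quantify the gain for large $V$, we need quantitative information on the loadings. In the next two hypotheses, $\alpha_1,\alpha_2>0$ are constants, and the statement is required for every small enough $\nu>0$ and all large $n$.

**(Ball)** Every ball of radius $n^{-\nu}$ centered in $\mathcal B$ contains at least $d\,n^{-\alpha_1\nu}$ loadings.

**(Cap)** For every unit vector $u$, at most $d\,n^{-\alpha_2\nu}$ loadings satisfy $|\langle b_j,u\rangle|\ge h(u)-n^{-\nu}$.

**Theorem 3.3.** *Assume the hypotheses of Theorem 3.2 and (Ball). Assume either (Cap) or $\max\Lambda\le n^{-1/2+o(1)}$. Then for every $\zeta>0$, w.o.p.,*
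$$\ell(\hat\theta^{\rm ag})=(1+o(1))\frac{R_{n_t}}V+O\bigg(n^\zeta\bigg[\frac{s+1}n+\frac1{\sqrt n}\Big(\frac{\sqrt n}d\Big)^{\frac{1-\kappa}{1+\kappa}}\bigg]\bigg).$$

The proof is in appendix C. For bounded $s$, any polynomial growth of $V$ thus gives a polynomial improvement on the oracle. The last term is at most $n^{-1+o(1)}$ when $\alpha\ge1/(1-\kappa)$, which gives the following.

**Corollary 3.4.** *Under the hypotheses of Theorem 3.3, let $V\ge\sqrt n$ and $\alpha\ge1/(1-\kappa)$. Then for every $\zeta>0$, w.o.p.,*
$$\ell(\hat\theta^{\rm ag})\le(s+1)\,n^{-1+\zeta},\qquad\text{whereas}\qquad\inf_{\lambda>0}\ell(\hat\theta_\lambda)\asymp\frac1{\sqrt{n\log n}} .$$

Up to the factor $n^\zeta$, this is the parametric rate for $s+K$ coefficients, that of a statistician who knows $S$ and observes $F$. Agghoo reaches it without estimating the factors or their number. With Monte-Carlo splits, the condition on $\alpha$ reads $\tau\le1-1/\alpha$, so it can be met whenever $\alpha>1$.

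### 3.4 Examples

**Random loadings.** Let the $b_j$ be drawn independently from a fixed distribution whose support $\mathcal B$ is compact and spans $\mathbb R^K$, and condition on them. By the law of large numbers and a diagonal argument, (Red) holds with probability tending to one. Theorems 3.1 and 3.2 thus apply to every such distribution.

Suppose that the distribution has a density bounded above and away from zero on a convex body. Small balls of radius $\delta$ then have mass at least of order $\delta^K$, and caps of width $\delta$ have mass $O(\delta)$. By the Vapnik–Chervonenkis inequality, (Ball) and (Cap) hold with $\alpha_1=K+1$ and $\alpha_2=\frac12$. Corollary 3.4 then applies with an unrestricted grid. A fixed proportion of irrelevant covariates, with $b_j=0$, may be added.

**Equicorrelated design.** Let $K=1$, with $b_j=b\neq0$ for a fixed positive proportion of the covariates and $b_j=0$ for the others. This is close to the design of [19, Section 4.3], in which Agghoo was seen to beat the oracle. Theorems 3.1 and 3.2 apply with $\|\gamma\|_{\mathcal B}=|\gamma/b|$. Here (Ball) holds and (Cap) fails, so Theorem 3.3 applies to a grid stopped at $n^{-1/2}\log n$, slightly above the usual value $\sqrt{\log d/n}$.

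## 4 Conclusion

In sparse regression with hidden factors, the first-order risk of the best Lasso comes entirely from its arbitrary choice among redundant covariates. Tuning cannot remove this error, but aggregation does. Agghoo divides the oracle risk by $V\sqrt\tau$ for fixed $V$, and improves the rate of convergence when $V$ grows polynomially. This supports the finding of [19] that correlated covariates favour Agghoo over CV.

The results are asymptotic, and the $o(1)$ terms may decrease slowly, so the limiting ratios should not be expected at small sample sizes. The analysis also requires a fixed number of factors, equal idiosyncratic variances and $s\ll\sqrt n$. We have not proved that the exponent of $d$ in Theorem 3.3 is optimal.

## A A few lemmas

Constants $C$ may change from line to line, and $\tilde O(\cdot)$ hides powers of $\log n$. Since $A$ is arbitrary, polynomially many statements which hold w.o.p. with common constants hold simultaneously w.o.p.

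The set $T$ is either some $T_k$ or the full sample, $m=|T|$, and $P_T$ is the empirical mean over $T$. Put
$$\lambda_0=\sqrt{\frac{\log n}n},\qquad\omega=\frac\sigma{\sqrt m},\qquad t=\sqrt{\log\frac{d^2}n},\qquad r_m^2=\frac{2R_m}a=\frac{2\omega\|\gamma\|_{\mathcal B}}{at}.$$
Then $t^2\asymp\log n$, $t\omega\asymp\lambda_0$, $r_m^2\asymp(n\log n)^{-1/2}$ and $de^{-t^2/2}=\sqrt n$.

Let $\bar\Phi$ be the standard Gaussian tail function. It is log-concave, and its hazard rate $-(\log\bar\Phi)'(x)$ lies between $x_+$ and $1+x_+$. For $x\ge0$, $e^{-x^2/2}/(C(1+x))\le\bar\Phi(x)\le e^{-x^2/2}$.

The vector $U=(F,W)$ is isotropic and sub-Gaussian. We have $Y-\langle\theta,X\rangle=\varepsilon+\langle\Delta(\theta),U\rangle$, where
$$\Delta(\theta)=\big(\gamma+B^\top(\beta-\theta),\ \beta-\theta\big)\in\mathbb R^K\times\mathbb R^d .$$
We write $\Delta_F$ for the first block and $\Delta_j$ for the coordinates of the second. Note that $\Delta_{S^c}=-\theta_{S^c}$.

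Let $\bar\phi(z)=E[\phi(\varepsilon+z)-\phi(\varepsilon)]$. This function is convex, with $\bar\phi(0)=\bar\phi'(0)=0$. Its second derivative $P(|\varepsilon+z|\le c)$ is Lipschitz and equals $a$ at $0$. Hence
$$|E\psi(\varepsilon+z)-az|\le Cz^2,\qquad\mathcal E(\Delta):=E\bar\phi(\langle\Delta,U\rangle)=\frac a2\|\Delta\|^2+O(\|\Delta\|^3).\tag{1}$$
The function $\mathcal E$ is convex, and the risk of $\theta$ is $\mathcal E(\Delta(\theta))$.

**Lemma A.1.** *There is a deterministic $\theta^\circ$ such that*
$$\theta^\circ_S=\beta_S,\qquad\Delta_F(\theta^\circ)=0,\qquad\|\theta^\circ_{S^c}\|_1\le\|\gamma\|_{\mathcal B}+o(1),\qquad\|\Delta(\theta^\circ)\|^2\le d^{-1+o(1)} .$$
*Moreover, $0\le\mathcal E(\Delta(\theta))-\ell(\theta)\le d^{-1+o(1)}$ for all $\theta$.*

*Proof.* Fix a finite representation $\gamma=\sum c_kz_k$ attaining $\|\gamma\|_{\mathcal B}$. After adding terms with zero coefficients, the $z_k$ span $\mathbb R^K$. Let $\bar z_k$ be the average of the loadings $b_j$, $j\notin S$, within distance $\delta_n$ of $z_k$. There are $d^{1-o(1)}$ of them, and $\bar z_k\to z_k$. So $\gamma=\sum\bar c_k\bar z_k$ for some $\bar c_k\to c_k$. Define $\theta^\circ-\beta$ by spreading each $\bar c_k$ evenly over the corresponding indices. This vector has the stated properties.

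Since $\bar\phi\ge0$ and $\varepsilon$ is independent of $U$, we have $0\le\inf_f\mathcal L(f)\le\mathcal E(\Delta(\theta^\circ))$. The last assertion follows from (1). ∎

Define $g=P_T[\psi(\varepsilon)U]$, and define the remainder $e(\Delta)$ by
$$P_T\big[\psi(\varepsilon+\langle\Delta,U\rangle)\,U\big]=g+a\Delta+e(\Delta).\tag{2}$$

**Lemma A.2.** *W.o.p., $\|g\|_\infty\le C\lambda_0$ and the following holds. For all $k\geq1$, all $\Delta$ with $\|\Delta\|\le1$ and $\|\Delta\|_0\le k$, and all sets $J$ of at most $k$ coordinates,*
$$\|e(\Delta)_J\|\le C\|\Delta\|\big(\lambda_0\sqrt k+\lambda_0^2k+\|\Delta\|\big)+\frac1n .$$

*Proof.* The bound on $g$ follows from Bernstein's inequality. Fix $\Delta$ and a unit vector $u$. As $\psi$ is 1-Lipschitz, the variable $\langle u,U\rangle[\psi(\varepsilon+\langle\Delta,U\rangle)-\psi(\varepsilon)]$ has sub-exponential norm at most $C\|\Delta\|$. By (1) and isotropy, its mean is $a\langle u,\Delta\rangle+O(\|\Delta\|^2)$. So with probability at least $1-2e^{-x}$,
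$$|\langle u,e(\Delta)\rangle|\le C\|\Delta\|\big(\sqrt{x/m}+x/m+\|\Delta\|\big).$$
For each support of size $k$, let $u$ range over a $\frac12$-net of the unit sphere. Likewise, for each support, let $\Delta$ range over an $n^{-C}$-net of the unit ball. There are at most $\exp(C'k\log n)$ pairs, so a union bound applies with $x$ a large multiple of $k\log n$.

Finally, $e(\cdot)$ is Lipschitz with constant $1+P_T\|U\|^2$, which is at most $Cd$ w.o.p. This extends the bound from the net to every $\Delta$, at a cost of $1/n$. ∎

Let $G_j=g_j/\omega$ for $1\le j\le d$. We use *signed indices* $i=(j,\pm)$ with $j\notin S$, and put $G_i=\pm G_j$ and $b_i=\pm b_j$. Let $I$ be the set of signed indices. A *slab* is a subset of $I$ defined by requiring $\langle b_i,w\rangle$ to lie in an interval, for some $w\in\mathbb R^K$. For a slab $D$, let
$$N_D(v,u)=\#\{i\in D:\ \omega G_i+\langle b_i,v\rangle>u\},\qquad\bar N_D(v,u)=\sum_{i\in D}\bar\Phi\Big(\frac{u-\langle b_i,v\rangle}\omega\Big).$$

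**Lemma A.3.** *The following hold w.o.p.*

*(a) $\max_j|G_j|\le x_0$, where $x_0=C\sqrt{\log n}$.*

*(b) Uniformly over slabs $D$, $\|v\|\le1$ and $u\in\mathbb R$,*
$$N_D(v,u)=(1+o(1))\bar N_D(v,u)+O(\log^2n).$$

*(c) Fix $\eta\in(0,1)$. Let $G^k_j$ be the value of $G_j$ for $T=T_k$, and $E_k=\{j:|G^k_j|>(1-\eta)t\}$. Then*
$$\max_{k\ne l}|E_k\cap E_l|\le n^{o(1)}\Big(1+d\,(\sqrt n/d)^{2(1-\eta)^2/(1+\kappa)}\Big).$$

*Proof.* We use the following form of Cramér's theorem [12, Theorems 2.1 and 2.2]. Let $\xi_1,\xi_2,\dots$ be finitely many independent centered variables whose variances sum to 1. Suppose that $|E\xi_k^p|\le\frac12p!\,\rho^{p-2}E\xi_k^2$ for all $k$ and all $p\ge3$, where $\rho\le\frac12$. Then, with absolute constants,
$$\Big|\log\frac{P(\sum\xi_k>x)}{\bar\Phi(x)}\Big|\le C\big(x^3\rho+(1+x)\rho|\log\rho|\big)\qquad\text{for }0\le x\le\frac1{C\rho}.$$

Condition on the noise variables. W.o.p., all the values $|\psi(\varepsilon)|$ in the sample are at most $C\sqrt{\log n}$. Also w.o.p., the sum of $\psi(\varepsilon)^2$ over $T'$ is $\sigma^2|T'|+O(\sqrt{n\log n})$ whenever $T'$ is the full sample, some $T_k$ or some $T_k\cap T_l$.

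The variables $G_j=(\sqrt m/\sigma)P_T[\psi(\varepsilon)W_j]$ are then independent and uniformly sub-Gaussian, with variance $1+O(\lambda_0)$. This gives (a). After normalization, Cramér's theorem applies to $\pm G_j$ with $\rho=C\lambda_0$. Using the sub-Gaussian bound for $|x|>C\sqrt{\log n}$, we get, uniformly in $j$ and $x\in\mathbb R$,
$$P(\pm G_j>x)=(1+o(1))\bar\Phi(x)+O(1/d).\tag{3}$$

By Bernstein's inequality, a sum $Z$ of independent indicators satisfies $|Z-EZ|\le EZ/\log n+C\log^2n$ w.o.p. Applied to each sign separately, together with (3), this gives (b) for fixed $(D,v,u)$.

By Sauer's lemma there are polynomially many slabs. For $|u|$ larger than a constant, (b) follows from (a). For the other values, take a net of mesh $\omega/d$ in $(v,u)$, which has polynomial size. The count $N_D(v,u)$ lies between $N_D(v',u'+C\omega/d)$ and $N_D(v',u'-C\omega/d)$ for a neighbouring net point $(v',u')$. These shifts change $\bar N_D$ by $O(1)$, which proves (b).

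For (c), the variables $G^k_j\pm G^l_j$ are sums of the same type. Their variances lie between $2(1-\kappa)-o(1)$ and $2(1+\kappa)+o(1)$. If $j\in E_k\cap E_l$, one of them exceeds $2(1-\eta)t$ in absolute value. By Cramér's theorem, this has probability at most
$$\exp\Big(-(1-o(1))\frac{(1-\eta)^2t^2}{1+\kappa}\Big).$$
These events are independent across $j$, so Bernstein's inequality gives (c). ∎

## B Proof of Theorem 3.1

We work on the events of Lemmas A.2 and A.3. For $\lambda>0$, write $\hat\theta=\hat\theta^T_\lambda$, $\Delta=\Delta(\hat\theta)$ and $e=e(\Delta)$. Call $\lambda$ *admissible* if
$$\|\Delta\|^2\le n^{-1/2}\log^2n .$$
Claims B.1 to B.3 hold uniformly over all admissible $\lambda$.

### B.1 Reduction to soft-thresholding

Comparing the Lasso with a soft-thresholding rule is a known idea [2, 13]. Here the threshold varies with the loading, through the vector
$$v=P_T\big[\psi(\varepsilon+\langle\Delta,U\rangle)F\big]\in\mathbb R^K .$$
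Let $x_j=\omega G_j+\langle b_j,v\rangle$ and $\mathrm{soft}_\lambda(x)=\mathrm{sign}(x)(|x|-\lambda)_+$. Define $\tilde\theta_j=\mathrm{soft}_\lambda(x_j)/a$ for $j\notin S$, and $\tilde\theta_S=0$. For $i\in I$ and $D\subset I$, put
$$t_i=\frac{\lambda-\langle b_i,v\rangle}\omega,\qquad y_i=(G_i-t_i)_+,\qquad M(D)=\sum_{i\in D}y_i,\qquad Q(D)=\sum_{i\in D}y_i^2 .$$
At most one of $y_{(j,+)}$ and $y_{(j,-)}$ is non-zero, so
$$\|\tilde\theta\|_1=\frac\omega aM(I),\qquad\|\tilde\theta\|^2=\frac{\omega^2}{a^2}Q(I).$$
Finally, let $M_*=a\|\gamma\|_{\mathcal B}/\omega\asymp\sqrt n$, so that $r_m^2=(\omega/a)^2\cdot2M_*/t$.

**Claim B.1.** *We have*

*(a) $\sum_{i\in I}\bar\Phi(t_i)=\tilde O(\sqrt n)$;*

*(b) $\|\hat\theta_{S^c}-\tilde\theta\|=\tilde O(n^{-1/2})$, $\|\hat\theta_{S^c}-\tilde\theta\|_1=o(1)$ and $\|e_F\|+\|e_S\|=\tilde O(n^{-1/2})$;*

*(c) $M(I)\ge(1-o(1))M_*$.*

*Proof.* The vector $\Delta$ has at most $K+s+m\le2n$ non-zero coordinates. Lemma A.2 with $k=2n$ gives $\|e_J\|=\tilde O(n^{-1/4})$ whenever $|J|\le2n$. By (2), $v=g_F+a\Delta_F+e_F$, so $\|v\|\le1$ and Lemma A.3(b) is applicable. Also by (2),
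$$z_j:=P_T\big[\psi(Y-\langle\hat\theta,X\rangle)X_j\big]=x_j+w_j,\qquad w_j=a\Delta_j+e_j .\tag{4}$$
The optimality conditions state that $|z_j|\le\lambda$, and that $z_j=\lambda\,\mathrm{sign}(\hat\theta_j)$ if $\hat\theta_j\ne0$.

Call $j$ *bad* if $|w_j|>\omega/t$. Any set $J$ of at most $n$ bad indices satisfies $|J|\,\omega^2/t^2\le\|w_J\|^2=\tilde O(n^{-1/2})$, so that $|J|=\tilde O(\sqrt n)$. Hence there are $\tilde O(\sqrt n)$ bad indices in all.

If $j$ is not bad, then $|x_j|\le\lambda+\omega/t$. Thus $N_I(v,\lambda+\omega/t)=\tilde O(\sqrt n)$, and Lemma A.3(b) gives
$$\sum_i\bar\Phi(t_i+1/t)=\tilde O(\sqrt n).$$
The upper bound on the hazard rate shows that $\bar\Phi(x-3/t)\le C\bar\Phi(x)+1/d$ for all real $x$. Therefore $\sum_i\bar\Phi(t_i-2/t)=\tilde O(\sqrt n)$, which implies (a).

By Lemma A.3(b) again, $N_I(v,\lambda-2\omega/t)=\tilde O(\sqrt n)$. If $\hat\theta_j\ne0$ and $j$ is not bad, then $|x_j|\ge\lambda-\omega/t$. If $\tilde\theta_j\ne0$, then $|x_j|>\lambda$. So $\hat\theta$ and $\tilde\theta$ both have $\tilde O(\sqrt n)$ non-zero coordinates.

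Let $J$ consist of their supports, the set $S$ and the $K$ factor coordinates. Applying Lemma A.2 a second time, with $k=\tilde O(\sqrt n)$, gives $\|e_J\|=\tilde O(n^{-1/2})$. For $j\notin S$, the optimality conditions and (4) give
$$a\hat\theta_j=\mathrm{soft}_\lambda(a\hat\theta_j+z_j)=\mathrm{soft}_\lambda(x_j+e_j).$$
Hence $|\hat\theta_j-\tilde\theta_j|\le|e_j|/a$, and the difference vanishes outside $J$. This proves (b), the $\ell_1$ bound following by Cauchy–Schwarz.

By definition of $\Delta$,
$$\gamma=\Delta_F-\sum_{j\in S}\Delta_jb_j+\sum_{j\notin S}\hat\theta_jb_j .$$
Therefore $\|\gamma\|_{\mathcal B}\le(C+\sqrt s)\|\Delta\|+\|\hat\theta_{S^c}\|_1$. The first term is $o(1)$ by (Dim), and (c) follows from (b). ∎

By Claim B.1(a), few covariates can have a low threshold $t_i$. Covariates with close loadings have close thresholds, so redundancy turns this into a bound on every threshold.

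**Claim B.2.** *Fix $\nu\in(0,\alpha-\frac12)$ and $\eta\in(0,1)$. Suppose that every ball of radius $\delta$ centered in $\mathcal B$ contains at least $dn^{-\nu}$ loadings. Then, for large $n$:*

*(a) $\lambda\ge h(v)-\delta\|v\|$;*

*(b) if $\delta\|v\|\le\eta t\omega/2$ and $\nu<\eta(\alpha-\frac12)/2$, then $t_i>(1-\eta)t$ for all $i\in I$.*

*Moreover, under (Red) alone,*
$$\|v\|\le C\lambda,\qquad\|\Delta_F\|+\|\Delta_S\|\le C\sqrt{s+1}\,(\lambda+\lambda_0)+\tilde O(n^{-1/2}).\tag{5}$$

*Proof.* Each ball contains at least $dn^{-\nu}/2$ loadings with index outside $S$, and this number exceeds $\sqrt n$ by a power of $n$. Center the ball at a point attaining $h(v)$. If (a) failed, all these loadings would give signed indices with $t_i<0$, contradicting Claim B.1(a).

For (b), suppose that $t_i\le(1-\eta)t$ for some $i=(j,\pm)$. The loadings within distance $\delta$ of $b_j$ give signed indices whose thresholds are at most $(1-\eta/2)t$. Since $(1-\eta/2)^2\le1-\eta/2$, their contribution to the sum in Claim B.1(a) is at least
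$$dn^{-\nu-o(1)}(\sqrt n/d)^{1-\eta/2}=\sqrt n\;n^{\eta(\alpha-1/2)/2-\nu-o(1)} .$$
This is again a contradiction.

Taking $\delta=\delta_n$ in (a) gives $\|v\|\le C\lambda$, since $h$ is a norm. The rest of (5) follows from Claim B.1(b), the bound $|z_j|\le\lambda$ and the identities
$$a\Delta_F=v-g_F-e_F,\qquad a\Delta_j=z_j-\langle b_j,v\rangle-g_j-e_j .\qquad∎$$

### B.2 Comparing the $\ell_1$ and $\ell_2$ norms

A Gaussian variable which exceeds a high level $x$ does so by an amount which is roughly exponential with mean $1/x$. This fixes the ratio of $Q$ to $M$.

**Claim B.3.** *Let $D$ be a slab and $x\in[t/2,2t]$.*

*(a) If $t_i\le x$ on $D$, then $Q(D)\ge(2-o(1))M(D)/x-\tilde O(1)$.*

*(b) If $t_i\ge x$ on $D$, then $Q(D)\le(2+o(1))M(D)/x+\tilde O(1)$.*

*(c) For fixed $\eta>0$, $M(\{i:t_i>(1+\eta)t\})=o(M_*)$.*

*Proof.* Let $\bar y_i=\min(y_i,x_0)$. By Lemma A.3(a), $\bar y_i=y_i$ when $t_i\ge0$. For $p=1,2$, let
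$$f_p(x)=\int_0^{x_0}pu^{p-1}\bar\Phi(x+u)\,du .$$
Integrating Lemma A.3(b) gives
$$\sum_{i\in D}\bar y_i^{\,p}=\int_0^{x_0}pu^{p-1}N_D(v,\lambda+\omega u)\,du=(1+o(1))\sum_{i\in D}f_p(t_i)+\tilde O(1).\tag{6}$$

The ratio $f_2(x)/f_1(x)$ is twice the mean of the density proportional to $\bar\Phi(x+u)$ on $[0,x_0]$. Since $\bar\Phi$ is log-concave, these densities have a monotone likelihood ratio, and $f_2/f_1$ is non-increasing on $\mathbb R$. As $x\to\infty$, $\bar\Phi(x+z/x)/\bar\Phi(x)$ converges to $e^{-z}$ and is bounded by it. By dominated convergence, $f_2(x)/f_1(x)=(2+o(1))/x$ for $x\in[t/2,2t]$.

With (6), this proves (b). It also proves (a) with $\bar y_i$ in place of $y_i$. The truncation is removed by noting that $y_i^2-\bar y_i^2\ge(2/x)(y_i-\bar y_i)$.

Finally, the quantity in (c) is at most $x_0$ times the number of its non-zero terms. By Lemma A.3(b), it is $\tilde O(1+de^{-(1+\eta)^2t^2/2})=o(\sqrt n)$. ∎

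Apply Claim B.3(a) to $\{i:t_i\le(1+\eta)t\}$. By Claims B.3(c) and B.1(c), $Q(I)\ge(2-o(1))M_*/((1+\eta)t)$. Since $\eta$ is arbitrary, every admissible $\lambda$ satisfies
$$\|\tilde\theta\|^2\ge(1-o(1))r_m^2 .\tag{7}$$
Now $\|\Delta\|\ge\|\hat\theta_{S^c}\|\ge\|\tilde\theta\|-\tilde O(n^{-1/2})$. If $\lambda$ is not admissible, $\|\Delta\|$ is much larger than $r_m$. Therefore
$$\inf_{\lambda>0}\|\Delta(\hat\theta^T_\lambda)\|^2\ge(1-o(1))r_m^2 .\tag{8}$$

### B.3 A nearly optimal parameter

**Claim B.4.** *Let $\lambda$ be deterministic, with $\lambda/\lambda_0\to\infty$, $\delta_n\lambda/\lambda_0\to0$ and $\lambda\le n^{-1/2}\log n$. Then $\|\Delta\|^2\le(1+o(1))r_m^2$ w.o.p.*

*Proof.* By (Dim), $(s+1)\lambda\to0$ and $(s+1)\lambda^2=o(r_m^2)$. We first show that $\lambda$ is admissible, by the usual convex localization argument [3, Chapter 6]. The Lasso minimizes the convex function
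$$\Gamma(\theta)=P_T\big[\phi(\varepsilon+\langle\Delta(\theta),U\rangle)-\phi(\varepsilon)\big]+\lambda(\|\theta\|_1-\|\beta\|_1).$$
Choose $c_1<c$ with $P(|\varepsilon|\le c_1)>0$, and let $c_2=\min(1,c-c_1)$. For all $z$,
$$\mathbf 1_{|\varepsilon|\le c_1}\phi_{c_2}(z)\le\phi(\varepsilon+z)-\phi(\varepsilon)-\psi(\varepsilon)z\le z^2/2 .$$
The upper bound, Lemmas A.1 and A.2, and Bernstein's inequality give, w.o.p.,
$$\Gamma(\theta^\circ)\le C\lambda_0+\lambda(\|\gamma\|_{\mathcal B}+o(1))=\lambda(\|\gamma\|_{\mathcal B}+o(1)).$$

Let $L=\|\gamma\|_{\mathcal B}+1$. For $\|\Delta'\|_1\le L$, the mean of $\mathbf 1_{|\varepsilon|\le c_1}\phi_{c_2}(\langle\Delta',U\rangle)$ is at least $\|\Delta'\|^2/C$, by the Paley–Zygmund inequality. W.o.p., its empirical mean deviates from this by at most $C\lambda_0$, uniformly in $\Delta'$. Indeed, $\phi_{c_2}$ is 1-Lipschitz and vanishes at $0$. Symmetrization and contraction for exponential moments [17, Theorem 4.12] therefore reduce the supremum to a maximum of $K+d$ averages of centered sub-Gaussian variables.

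Hence, whenever $\|\Delta(\theta)\|_1\le L$,
$$\begin{aligned}\Gamma(\theta)&\ge\frac{\|\Delta(\theta)\|^2}C-C\lambda_0+\lambda\|\theta_{S^c}\|_1-\lambda\sqrt s\,\|\Delta(\theta)\|\\&\ge\frac{\|\Delta(\theta)\|^2}{2C}+\lambda\big(\|\theta_{S^c}\|_1-o(1)\big).\end{aligned}$$
If in addition $\Gamma(\theta)\le\Gamma(\theta^\circ)$, then
$$\|\Delta(\theta)\|^2\le C\lambda,\qquad\|\theta_{S^c}\|_1\le\|\gamma\|_{\mathcal B}+o(1).\tag{9}$$
In that case $\|\Delta(\theta)\|_1\le\sqrt{K+s}\,\|\Delta(\theta)\|+\|\theta_{S^c}\|_1<L$. The convex set $\{\Gamma\le\Gamma(\theta^\circ)\}$ thus contains $\theta^\circ$, for which $\|\Delta(\theta^\circ)\|_1<L$, and contains no point with $\|\Delta(\theta)\|_1=L$. So (9) holds on the whole set, and in particular at $\hat\theta$.

It follows that $\lambda$ is admissible and, by Claim B.1(b), that $M(I)\le(1+o(1))M_*$. By (5), $\delta_n\|v\|=o(t\omega)$. Claim B.2(b) and (Red) then give $\min_it_i>(1-\eta)t$ for each fixed $\eta$. By Claim B.3(b), $Q(I)\le(2+o(1))M_*/t$, that is, $\|\tilde\theta\|^2\le(1+o(1))r_m^2$. We conclude with Claim B.1(b) and (5), which gives $\|\Delta_F\|+\|\Delta_S\|=o(r_m)$. ∎

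### B.4 Conclusion of the proof

Take $m=n$. The function $\mathcal E$ is non-decreasing along rays from the origin. By (8) and (1),
$$\inf_{\lambda>0}\mathcal E(\Delta(\hat\theta_\lambda))\ge(1-o(1))\frac{ar_n^2}2=(1-o(1))R_n .$$
The value $\lambda=\lambda_0\min(\delta_n^{-1/2},\log^{1/4}n)$ satisfies the conditions of Claim B.4 and gives the matching upper bound. By Lemma A.1, $\mathcal E(\Delta(\theta))$ and $\ell(\theta)$ differ by at most $d^{-1+o(1)}=o(R_n)$. This proves Theorem 3.1. ∎

## C Proofs of Theorems 3.2 and 3.3

Let $m=n_t$ and $r=r_{n_t}$. A superscript $k$ refers to the training set $T_k$ and the selected parameter $\hat\lambda_k$. All bounds hold w.o.p., uniformly in $k$.

### C.1 The hold-out estimators

**Claim C.1.** $\|\Delta^k\|^2\le(1+o(1))r^2$.

*Proof.* The hold-out minimizes the convex function
$$H(\Delta)=P_{T_k^c}\big[\phi(\varepsilon+\langle\Delta,U\rangle)-\phi(\varepsilon)\big]$$
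over the vectors $\Delta(\hat\theta_\lambda^{T_k})$, $\lambda\in\Lambda$. Condition on the training data. For a fixed $\Delta$ with $\|\Delta\|\le2r$, the summands have sub-exponential norm at most $Cr$. By Bernstein's inequality and (1), w.o.p.,
$$H(\Delta)=\frac a2\|\Delta\|^2+O(r\lambda_0+r^3)=\frac a2\|\Delta\|^2+o(r^2).$$
Apply this to all the candidates, after rescaling to norm $2r$ those whose norm is larger. Since $H$ is convex and $H(0)=0$, the latter satisfy $H\ge(2a-o(1))r^2$ before rescaling as well.

By (Grid), $\Lambda$ contains a parameter within a factor $q$ above $\lambda_0\min(\delta_n^{-1/2},\log^{1/4}n)$. Claim B.4 applies to it, so it satisfies $H\le(a/2+o(1))r^2$. The selected candidate therefore has norm at most $2r$, and then squared norm at most $(1+o(1))r^2$. ∎

In particular, $\hat\lambda_k$ is admissible. The next claim is the main step. It shows that a nearly optimal Lasso puts almost all its weight on covariates which were selected because of an extreme value of $G_j$. For $\eta\in(0,\frac12)$, define the slabs
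$$D_-=\{i:t_i\le(1-\eta)t\},\qquad D_0=\{i:(1-\eta)t<t_i\le(1+\eta)t\}.$$

**Claim C.2.** *At $\lambda=\hat\lambda_k$, for each fixed $\eta\in(0,\frac12)$,*
$$\|\tilde\theta^k\|^2=(1+o(1))r^2,\qquad\|\Delta^k+(0,\tilde\theta^k)\|=o(r),$$
$$Q(D_-)=o(M_*/t),\qquad M(D_0)\ge(1-o(1))M_* .$$

*Proof.* We have $\|\Delta\|^2=\|\Delta_F\|^2+\|\Delta_S\|^2+\|\hat\theta_{S^c}\|^2$. The first two assertions thus follow from Claim C.1, inequality (7) and Claim B.1(b). In particular $Q(I)=(2+o(1))M_*/t$.

Fix $\eta'\in(0,\frac12)$ and let $D'=\{i:(1-\eta)t<t_i\le(1+\eta')t\}$. By Claims B.1(c) and B.3(c), $M(D_-)+M(D')\ge(1-o(1))M_*$. Applying Claim B.3(a) to each of the two slabs,
$$(2-o(1))\frac{M_*}t\le(1-\eta)Q(D_-)+(1+\eta')Q(D')\le(1+\eta')Q(I)-\eta\,Q(D_-).$$
Hence $\eta Q(D_-)\le(2\eta'+o(1))M_*/t$. As $\eta'$ is arbitrary, the third assertion follows.

Claim B.3(a) then gives $M(D_-)\le tQ(D_-)+\tilde O(1)=o(M_*)$. Taking $\eta'=\eta$ above yields the last assertion. ∎

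### C.2 Proof of Theorem 3.2

Fix $\eta\in(0,\frac12)$ so small that $p:=2(1-\eta)^2/(1+\kappa)>1$. Let $\bar\theta^k$ be obtained from $\tilde\theta^k$ by setting to zero the coordinates which come from $D_-$. By Claim C.2,
$$\|\bar\theta^k\|^2=(1+o(1))r^2,\qquad\|\Delta^k+(0,\bar\theta^k)\|=o(r).\tag{10}$$
A non-zero coordinate of $\bar\theta^k$ comes from a signed index with $G_i>t_i>(1-\eta)t$. So $\bar\theta^k$ is supported in $E_k$, and its entries are at most $\omega x_0/a$ in absolute value. By Lemma A.3(c),
$$\max_{k\ne l}|\langle\bar\theta^k,\bar\theta^l\rangle|\le\Xi:=n^{o(1)}\Big[\frac1n+\frac1{\sqrt n}\Big(\frac{\sqrt n}d\Big)^{p-1}\Big].$$
Expanding the square,
$$\Big\|\frac1V\sum_{k=1}^V\bar\theta^k\Big\|^2=(1+o(1))\frac{r^2}V+O(\Xi).\tag{11}$$

Since $p>1$ and $\alpha>\frac12$, we have $\Xi=o(r^2)$. The map $\Delta(\cdot)$ is affine, so $\Delta(\hat\theta^{\rm ag})=V^{-1}\sum_k\Delta^k$. By (10) and (11),
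$$\|\Delta(\hat\theta^{\rm ag})\|^2=\Big(\frac1V+o(1)\Big)r^2 .$$
With (1) and Lemma A.1, this gives $\ell(\hat\theta^{\rm ag})=(1/V+o(1))R_{n_t}$. The ratio follows from Theorem 3.1 and $R_{n_t}/R_n\to1/\sqrt\tau$. ∎

### C.3 Proof of Theorem 3.3

We have to replace the term $o(r)$ in (10) by a quantitative bound.

**Step 1: $\hat\lambda_k\le n^{-1/2+o(1)}$.** This is immediate if $\max\Lambda\le n^{-1/2+o(1)}$, so assume (Cap). Fix a small $\nu>0$ and suppose that $\|v\|>n^{2\nu}t\omega$ at $\lambda=\hat\lambda_k$. By (Ball) and Claim B.2(a), $\lambda\ge h(v)-n^{-2\nu}\|v\|$. Every $i\in D_0$ then satisfies
$$\langle b_i,v\rangle\ge\lambda-2t\omega\ge h(v)-3n^{-2\nu}\|v\|\ge h(v)-n^{-\nu}\|v\| .$$
By (Cap), $|D_0|\le2dn^{-\alpha_2\nu}$. Lemma A.3 now gives
$$M(D_0)\le x_0N_{D_0}(v,\lambda)=\tilde O\Big(1+\sqrt n\;n^{-\alpha_2\nu}(d/\sqrt n)^{2\eta}\Big).$$
If $\eta$ is small enough in terms of $\nu$, this is $o(\sqrt n)$, which contradicts Claim C.2.

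So $\|v\|\le n^{2\nu}t\omega$. Since $D_0$ is not empty, $\lambda\le h(v)+2t\omega\le n^{-1/2+3\nu}$. As $\nu$ is arbitrary, Step 1 is proved.

**Step 2: conclusion.** By Step 1 and (5), $\|v\|\le n^{-1/2+o(1)}$. Fix $\eta$ as in C.2, and then $\nu>0$ small with $\alpha_1\nu<\eta(\alpha-\frac12)/2$. By (Ball), Claim B.2(b) applies with $\delta=n^{-\nu}$. Thus $D_-$ is empty and $\bar\theta^k=\tilde\theta^k$. By (5) and Claim B.1(b),
$$\|\Delta^k+(0,\bar\theta^k)\|^2\le(s+1)\,n^{-1+o(1)} .$$
Combine this with (11), using $2|\langle x,y\rangle|\le\|x\|^2/\log n+\|y\|^2\log n$ for the cross term. We obtain
$$\|\Delta(\hat\theta^{\rm ag})\|^2=(1+o(1))\frac{r^2}V+O\big(\Xi+(s+1)n^{-1+o(1)}\big).$$
As $\eta\to0$, the exponent $p-1$ in $\Xi$ tends to $(1-\kappa)/(1+\kappa)$. For $\eta$ small enough in terms of $\zeta$, the remainder is therefore bounded by that of the theorem. So is the term $d^{-1+o(1)}$ of Lemma A.1, because $(1-\kappa)/(1+\kappa)\le1$. Equation (1) completes the proof. ∎
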